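\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Singularity removal on regular sets and the exact kernel condition for nonlocal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the nonincreasing positive kernels for which an unweighted operator inequality on cubes implies the weighted nonlocal one. A single moment condition is necessary and sufficient on every set with the measure density property, and for polynomial approximants we find the optimal growth of the constant. On John domains the same condition characterizes, among all radial kernels, the nonlocal geometric rigidity estimate for $1\le p<\infty$ and the nonlocal Korn inequality for $p=1$. For $1<p<\infty$, Korn's inequality holds on uniform domains with no such condition.
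\end{abstract}

\section{Introduction}

Let $n\ge2$ and $1\le p<\infty$. Let $\Omega\subset\R^n$ be bounded and measurable, and dilate it so that $\operatorname{diam}\Omega=1$. For a kernel $\rho\ge0$ put
\[
\|G\|_\rho^p=\int_\Omega\int_\Omega\rho(x-y)|G(x,y)|^p\,dxdy,\qquad [g]_\rho=\|g(x)-g(y)\|_\rho .
\]
Write $Q(x,r)=\{y:|y-x|_\infty<r\}$ and $\sigma Q(x,r)=Q(x,\sigma r)$. Cubes are centered in $\Omega$ unless stated otherwise, and $Q_0$ is a fixed cube containing $\Omega$. Suppose that two operators, possibly nonlinear, assign to $f$ measurable vector-valued functions $\cA(Q,f)$ on $\Omega$ and $\cB f$ on $\Omega\times\Omega$.

\medskip
\textit{We ask for which kernels the unweighted inequalities
\begin{equation}\label{U}
\int_{Q\cap\Omega}|\cA(Q,f)|^p\le\frac{C_0}{|Q\cap\Omega|}\int_{\sigma Q\cap\Omega}\int_{\sigma Q\cap\Omega}|\cB f|^p\qquad\text{for all cubes }Q,
\end{equation}
with fixed $C_0$ and $\sigma\ge1$, imply the weighted inequality}
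\begin{equation}\label{W}
[\cA(Q_0,f)]_\rho^p\le C\|\cB f\|_\rho^p .
\end{equation}

Implications of this type were introduced by Harutyunyan \cite{H}. The two main examples come from peridynamics. Both have the form
\begin{equation}\label{model}
\inf_{a\in\cV}[u-a]_\rho^p\le C\|\cB u\|_\rho^p\qquad\text{for all }u\in L^p(\Omega,\R^n).
\end{equation}

\noindent\textbf{The FKI} (Korn's inequality) is \eqref{model} with
\[
\cB_\lin u(x,y)=(u(x)-u(y))\cdot\frac{x-y}{|x-y|},\qquad \cV_\lin=\{Wx+b:\ W^T=-W\}.
\]
\textbf{The FGRE} (geometric rigidity estimate) is \eqref{model} with
\[
\cB_\iso u(x,y)=|u(x)-u(y)|-|x-y|,\qquad \cV_\iso=\{Rx+b:\ R\in O(n)\}.
\]

For the standard kernel $\rho_s(z)=|z|^{-n-sp}$, $0<s<1$, the study of the FKI began with Mengesha \cite{Me}. It was proved on $C^1$ domains in \cite{HMMS} and on uniform domains by Acosta et al.\ \cite{A}, who also treat John domains with truncated seminorms. Mengesha and Scott \cite{MS} obtained, on Lipschitz domains, a constant independent of $s$ for $1<p<\infty$ and the constant $C/(1-s)$ for $p=1$.

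Scott \cite{Sc} proved the FGRE and the FKI on Lipschitz domains for nonincreasing kernels with $\rho(t/2)\le\kappa\rho(t)$ near $0$, where $\kappa<2^{n+p}$. He also gave a kernel for which the FGRE fails. Harutyunyan and Mikayelyan \cite{HM} proved both inequalities on uniform domains under the hypotheses of \cite{H}. These are quasi-monotonicity, two-sided doubling, and the bounds
\begin{equation}\label{old}
\int_0^at^{n+p-1}\rho(t)\,dt\le c_3a^{n+p}\rho(a),\qquad \int_a^1t^{n-1}\rho(t)\,dt\le c_4a^n\rho(a).
\end{equation}
We replace all these conditions by one that is also necessary, and we enlarge the class of sets.

\medskip\noindent\textbf{The hypotheses on $\rho$.} Put
\[
m(t)=\int_{|z|<t}|z|^p\rho(z)\,dz,\qquad T(t)=\int_{t<|z|<2}\rho(z)\,dz .
\]
A \emph{kernel} is a measurable radial function $\rho\ge0$ with $0<m(t)<\infty$ for all $t>0$. Thus smooth functions have finite energy, and $\rho$ does not vanish identically near the origin. Our condition is
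\begin{equation}\tag{M}\label{M}
\limsup_{t\to0}\frac{m(t)}{t^pT(t)}<\infty .
\end{equation}
Its quantitative form uses
\[
K(\rho)=1+\sup_{0<t\le1}\frac{m(t)}{t^pT(t)} .
\]
For positive kernels, \eqref{M} is equivalent to $K(\rho)<\infty$.

A quasi-monotone kernel in the sense of \cite{H} is comparable to a nonincreasing one, and for these $T(t)\ge ct^n\rho(2t)$. Hence doubling and the first bound in \eqref{old} give $K(\rho)\le C(1+c_3)$. In particular $K(\rho_s)\le C(n,p)/(1-s)$. Scott's condition implies \eqref{M} in the same way. Condition \eqref{M} also holds for $|z|^{-n}$ and for every integrable kernel, however irregular. It fails for a kernel equal to $|z|^{-n-p}\log^{-2}|z|$ near $0$.

\medskip\noindent\textbf{The hypothesis on $\cA$.} Let $\delta_{P,Q}=\cA(P,f)-\cA(Q,f)$. We assume a Markov inequality: for cubes $P,Q$ and $S=Q(x,r)$ with $S\cap\Omega\subset P\cap Q$,
\begin{equation}\tag{HA}\label{HA}
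\min(r,1)\,\Lip_{S\cap\Omega}\delta_{P,Q}\le C_1\Big(\fint_{S\cap\Omega}|\delta_{P,Q}|^p\Big)^{1/p}.
\end{equation}
We speak of the \emph{polynomial case} if all $\delta_{P,Q}$ are polynomials of degree at most some fixed $k$. All four examples in \cite{H} are of this kind. On the sets defined next, \eqref{HA} is automatic in the polynomial case, by \eqref{remez} below.

\medskip\noindent\textbf{The hypothesis on $\Omega$.}
\begin{definition}
The set $\Omega$ is \emph{regular} if there is $\theta>0$ with $|\Omega\cap Q(x,r)|\ge\theta r^n$ for all $x\in\Omega$ and $0<r\le1$. A domain $\Omega$ is a \emph{John domain} if there are $x_*\in\Omega$ and $c_J\in(0,1]$ such that every $x\in\Omega$ is joined to $x_*$ by a curve $\gamma$, parametrized by arc length from $x$, with $\dist(\gamma(t),\partial\Omega)\ge c_Jt$.
\end{definition}
Bounded uniform domains, in the usual sense \cite{Jo}, are John domains, and John domains are regular. A regular set may be disconnected or have empty interior. The regular domains are exactly the $W^{s,p}$ extension domains \cite{Zh}.

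\section{Main results}

\begin{theorem}[Singularity removal]\label{T1}
Let $\Omega$ be regular, assume \eqref{U} and \eqref{HA}, and let $\rho$ be a nonincreasing kernel with $K(\rho)<\infty$. Then
\[
[\cA(Q_0,f)]_\rho^p\le C\,K(\rho)^{\gamma}\,\|\cB f\|_\rho^p
\]
with $\gamma=p$, and with $\gamma=\max(1,p/2)$ in the polynomial case. The constant $C$ does not depend on $\rho$ or $f$, and depends on $\Omega$ only through $\theta$.

The exponent $\max(1,p/2)$ cannot be lowered. If a kernel violates \eqref{M}, there are operators in the polynomial case that satisfy \eqref{U} and violate \eqref{W} for every $C$.
\end{theorem}

\begin{theorem}[Rigidity on regular sets]\label{T2}
Let $\Omega$ be regular and let $\rho$ be a nonincreasing kernel with $K(\rho)<\infty$. Then the FKI and the FGRE hold with the constant $C(n,p,\theta)K(\rho)$. For $\rho=\rho_s$, the best constant in the FGRE lies between $c/(1-s)$ and $C/(1-s)$, where $c,C>0$ do not depend on $s\in(0,1)$.
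\end{theorem}

\begin{theorem}[Characterization of the kernels]\label{T3}
Let $\Omega$ be a John domain and $\rho$ any kernel, or let $\Omega$ be a connected regular set and $\rho$ a nonincreasing kernel.
\begin{itemize}
\item[(i)] For every $1\le p<\infty$, the FGRE holds if and only if \eqref{M} holds.
\item[(ii)] Condition \eqref{M} implies the FKI. For $p=1$ it is also necessary.
\end{itemize}
\end{theorem}

\begin{theorem}[Korn's inequality without a moment condition]\label{T4}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] On a uniform domain the FKI holds for every kernel, with the constant $Cm(1)/m(r_*)$, where $C$ and $r_*\in(0,1)$ depend only on $n,p,\Omega$. In particular, one constant serves all nonincreasing kernels and all kernels supported in $B(0,r_*)$.
\item[(ii)] On a John domain the FKI holds for every nonincreasing kernel with $\rho(t)\le c\rho(2t)$ on $(0,1]$, with a constant depending only on $n,p,c,\Omega$. In particular, one constant serves all $\rho_s$, $0<s<1$.
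\end{itemize}
\end{theorem}

\begin{remark}\rm
Let $\Omega$ be a cube, and replace each $Q$ by a cube $Q'$ with $Q\cap\Omega\subset Q'\subset3Q\cap\Omega$. Then the hypotheses of \cite[Theorem 2.1]{H} give \eqref{U} and \eqref{HA}; for the latter use \cite[(3.33) and (HA2)]{H}. So Theorem~\ref{T1} contains the estimate of that theorem on the whole cube. In the polynomial case it improves the factor $1+c_3^p$ to $1+c_3^{\max(1,p/2)}$.

On uniform domains, \cite[Theorem 2.3]{H} uses only cubes with $4Q\subset\Omega$, so for abstract operators it is not formally contained in Theorem~\ref{T1}. Its consequences for the FKI and the FGRE are contained in Theorem~\ref{T2}. Remark~\ref{R6} shows that interior cubes alone cannot give all kernels satisfying \eqref{M}.
\end{remark}

\begin{remark}\rm
We do not characterize the sets on which \eqref{model} holds, although some restriction is needed (Remark~\ref{R6}). We also leave open whether $\gamma=p$ is optimal under \eqref{HA} alone, and the exact growth of the FKI constant as $s\to1$ when $p=1$.
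\end{remark}

\section{Proof of the singularity removal estimate}

The argument follows the theory of local polynomial approximation on regular sets; see Shvartsman \cite{Sh}. Lemma~\ref{L31} is an inequality of Marchaud type, and its exponent $\min(p,2)$ goes back to Timan \cite{Ti}. We use the Remez inequality \cite{BG} in the following form. If $H\subset Q=Q(x,r)$, $|H|\ge\theta'r^n$, and $P$ is a polynomial of degree at most $k$, then
\begin{equation}\label{remez}
\sup_Q\big(|P|+r|\nabla P|+r^2|\nabla^2P|\big)\le C(n,k,\theta')\Big(\fint_H|P|^p\Big)^{1/p}.
\end{equation}
We write $\varepsilon(v)$ for the symmetric gradient, and
\[
\omega(g,t)=\sup_{|z|\le t}\|g(\cdot+z)-g\|_{L^p(\Omega\cap(\Omega-z))},\qquad\text{so that}\qquad [g]_\rho^p\le\int_{|z|<1}\omega(g,|z|)^p\rho(z)\,dz .
\]

\subsection{Local approximations}

Let $\Omega$ be regular and $r_j=2^{-j}$, $j\ge0$. Let $X_j$ be a maximal $r_j$-separated subset of $\Omega$ in the norm $|\cdot|_\infty$. The cubes $Q(x,r_j)$, $x\in X_j$, cover $\Omega$, and any fixed dilates of them have bounded overlap. Put $S_{j,x}=Q(x,9r_j)$.

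A \emph{scheme} for $F\in L^p(\Omega)$ is a family of functions $\pi_{j,x}$, $x\in X_j$, such that $\pi_{0,x}=\pi_0$ does not depend on $x$. Its \emph{errors} $E_j$ are defined by
\[
E_j^p=\sum_{x\in X_j}\int_{S_{j,x}\cap\Omega}|F-\pi_{j,x}|^p .
\]
For $x\in X_j$ and $y\in X_{j-1}$, write $y\sim x$ if $|x-y|_\infty<12r_j$. In that case $Q(x,5r_j)\subset S_{j,x}\cap S_{j-1,y}$.

Choose $\phi_{j,x}\in C_c^\infty(Q(x,4r_j))$ with $\phi_{j,x}\ge0$ and $|\nabla^i\phi_{j,x}|\le Cr_j^{-i}$ for $i\le2$, such that
\[
\psi_j:=\sum_{x\in X_j}\phi_{j,x}\le1,\qquad \psi_j=1\ \text{ on }\ U_j:=\bigcup_{x\in X_j}Q(x,3r_j).
\]
Note that $\supp\psi_j\subset U_{j-1}$.

\begin{lemma}\label{L31}
For all $J\ge0$,
\begin{equation}\label{mar}
\omega(F-\pi_0,r_J)\le Cr_J\Big(\sum_{j=0}^J(E_j/r_j)^q\Big)^{1/q}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $q=1$, and $\pi_{j,x}-\pi_{j-1,y}$ satisfies the inequality in \eqref{HA} on $S=Q(x,5r_j)$ whenever $y\sim x$;
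\item[(b)] $q=\min(p,2)$, and all $\pi_{j,x}$ are polynomials of degree at most $k$;
\item[(c)] $q=p$, and all $\pi_{j,x}$ lie in $\cV_\lin$, or all lie in $\cV_\iso$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1. Gluing.} Define $v_0=\pi_0$ and $v_j=(1-\psi_j)v_{j-1}+\sum_x\phi_{j,x}\pi_{j,x}$. These functions are defined on $\Omega$ in case (a) and on $\R^n$ in the other cases. On $U_j$ we have $v_j=\sum_x\phi_{j,x}\pi_{j,x}$. Therefore $\|F-v_J\|_{L^p(\Omega)}\le E_J$ and
\[
g_j:=v_j-v_{j-1}=\sum_{x\in X_j}\sum_{y\sim x}\phi_{j,x}\phi_{j-1,y}\,(\pi_{j,x}-\pi_{j-1,y}).
\]
For $j\ge1$ set
\[
h_{j,x}=\frac1{r_j}\max_{y\sim x}\Big(\fint_{Q(x,5r_j)\cap\Omega}|\pi_{j,x}-\pi_{j-1,y}|^p\Big)^{1/p},\qquad h_j=\sum_{x\in X_j}h_{j,x}\mathbf 1_{Q(x,5r_j)} .
\]
Regularity and bounded overlap give $\|h_j\|_{L^p(\R^n)}\le C(E_j+E_{j-1})/r_j$. It therefore suffices to prove
\begin{equation}\label{red}
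\omega(v_J-v_0,r_J)\le Cr_J\Big(\sum_{j=1}^J\|h_j\|_p^q\Big)^{1/q}.
\end{equation}

\textbf{Step 2. Case (a).} On $Q(x,5r_j)\cap\Omega$ the function $\pi_{j,x}-\pi_{j-1,y}$ has Lipschitz constant at most $Ch_{j,x}$, and hence is bounded by $Cr_jh_{j,x}$. Let $\xi,\xi+z\in\Omega$ with $|z|\le r_J\le r_j$. If $\phi_{j,x}$ is nonzero at one of these points, then both lie in $Q(x,5r_j)$. Thus $|g_j(\xi+z)-g_j(\xi)|\le C|z|h_j(\xi)$, and \eqref{red} follows. By \eqref{remez}, this also proves (b) and (c) for $p=1$.

From now on $p>1$. We bound $\|\nabla(v_J-v_0)\|_{L^p(\R^n)}$, which is enough for \eqref{red}.

\textbf{Step 3. Case (b).} By \eqref{remez}, $|\nabla^ig_j|\le Cr_j^{1-i}h_j$ for $i=0,1,2$. Let $(P_l)_{l\ge0}$ be an inhomogeneous Littlewood--Paley decomposition. The bounds for $i=0$ and $i=2$ give
\[
\|P_l\nabla g_j\|_p\le C2^{-|l-j|}\|h_j\|_p .
\]
The Littlewood--Paley inequality gives $\|G\|_p\le C(\sum_l\|P_lG\|_p^q)^{1/q}$ for $q=\min(p,2)$. Apply this to $G=\sum_{j\le J}\nabla g_j$ and use Young's inequality for sequences.

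\textbf{Step 4. Case (c).} Put $h=\max_{1\le j\le J}h_j$, so that $\|h\|_p^p\le\sum_j\|h_j\|_p^p$. Outside $\supp\psi_1$ we have $v_J=v_0$. For $\xi\in\supp\psi_1$, let $j\le J$ be the largest index with $\xi\in\supp\psi_j$. For each $0\le i\le j$ choose $x_i\in X_i$ with $\xi\in\supp\phi_{i,x_i}$. Then $x_{i-1}\sim x_i$, and near $\xi$
\[
v_J-\pi_{j,x_j}=g_j+\sum_{y\sim x_j}\phi_{j-1,y}(\pi_{j-1,y}-\pi_{j,x_j}).
\]
By \eqref{remez},
\begin{equation}\label{pt}
|\nabla v_J(\xi)-\nabla\pi_{j,x_j}|\le Ch(\xi),\qquad |\nabla\pi_{i,x_i}-\nabla\pi_{i-1,x_{i-1}}|\le Ch(\xi)\quad(1\le i\le j).
\end{equation}
For $\cV_\lin$, the first bound gives $|\varepsilon(v_J-v_0)|\le Ch$. Korn's inequality for compactly supported fields finishes the proof.

For $\cV_\iso$, let $R_0=\nabla\pi_0$. If $\det\nabla\pi_{j,x_j}\ne\det R_0$, then the determinant changes sign at some step $i$. Orthogonal matrices with opposite determinants are at distance at least $2$, so \eqref{pt} forces $h(\xi)\ge c$. In either case
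\[
\dist(\nabla v_J,R_0SO(n))\le Ch\quad\text{on }\R^n.
\]
Take a ball $B$ of radius $C(n)$ with $\supp\psi_1\subset\frac12B$. The rigidity theorem of Friesecke, James and M\"uller \cite{FJM}, valid for $1<p<\infty$ \cite{CDM}, states that
\[
\min_{R\in SO(n)}\|\nabla v-R\|_{L^p(B)}\le C\|\dist(\nabla v,SO(n))\|_{L^p(B)}.
\]
Applied to $R_0^Tv_J$, it gives a matrix $R$ with $\|\nabla v_J-R\|_{L^p(B)}\le C\|h\|_p$. Since $\nabla v_J=R_0$ outside $\frac12B$, we may replace $R$ by $R_0$.
\end{proof}

\subsection{Summation over the scales}

The next lemma does not require monotonicity of $\rho$. Gaining a small power in the moment bound and spending it in H\"older's inequality is a device from \cite[Section 3.1]{H}.

\begin{lemma}\label{L32}
Let $1\le q\le p$, $\Lambda\ge1$ and $0<t_0<\tau\le2$. Put $T_\tau(t)=\int_{t<|z|<\tau}\rho$, and assume
\[
\Phi(t):=m(t)+t^pT_\tau(t)\le Kt^pT_\tau(t)\qquad\text{for }0<t\le t_0 .
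\]
Let $\beta\ge0$ be nondecreasing on $(0,\infty)$ and constant on $[t_0,\infty)$. If \eqref{mar} holds for all $J$ and $E_j^p\le C\beta(\Lambda r_j)$ for all $j$, then
\[
\int_{|z|<\min(\tau,1)}\omega(F-\pi_0,|z|)^p\rho\,dz\le CK^{p/q}\int_{|z|<\tau}\beta(|z|)\rho\,dz,
\]
with $C$ independent of $\rho$ and $K$.
\end{lemma}

\begin{proof}
Let $\delta=p/(2K)\le p/2$ and $\alpha=p/q$. By \eqref{mar} and the monotonicity of $\beta$, for $t\le1$,
\[
\omega(F-\pi_0,t)^q\le C\int_1^\infty\beta(\lambda t)^{1/\alpha}\lambda^{-q}\,\frac{d\lambda}\lambda .
\]
If $\alpha>1$, then $\int_1^\infty\lambda^{-\delta/(\alpha-1)}\frac{d\lambda}{\lambda}=(\alpha-1)/\delta\le2K$. H\"older's inequality therefore gives
\begin{equation}\label{hol}
\omega(F-\pi_0,t)^p\le CK^{\alpha-1}\int_1^\infty\beta(\lambda t)\lambda^{\delta-p}\,\frac{d\lambda}\lambda .
\end{equation}
For $\alpha=1$ this is immediate.

We have $\Phi(t)=\int_{|z|<\tau}\min(|z|,t)^p\rho\,dz$, so $t\Phi'(t)=pt^pT_\tau(t)\ge2\delta\Phi(t)$. Hence $\Phi(r)\le(r/t)^{2\delta}\Phi(t)$ for $r\le t\le t_0$. Integration by parts yields
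\[
\int_1^\infty T_\tau(t/\lambda)\lambda^{\delta-p}\,\frac{d\lambda}\lambda=\frac{t^{\delta-p}}p\int_0^tr^{-\delta}\Phi'(r)\,dr\le\frac2p\,t^{-p}\Phi(t)\le\frac{2K}pT_\tau(t).
\]
The inequality between the outer terms also holds for $t=0$. Each nonempty set $\{\beta>y\}$ is a half-line with endpoint in $[0,t_0]$. Integrating over $y>0$, we obtain
\[
\int_1^\infty\int_{|z|<\tau}\beta(\lambda|z|)\rho\,dz\,\lambda^{\delta-p}\,\frac{d\lambda}\lambda\le\frac{2K}p\int_{|z|<\tau}\beta(|z|)\rho\,dz .
\]
Together with \eqref{hol}, this proves the lemma.
\end{proof}

\subsection{From the cubes to the whole set}

\begin{proof}[Proof of the estimate in Theorem~\ref{T1}]
Assume $\|\cB f\|_\rho<\infty$. Since $K(\rho)<\infty$, we have $\rho(1)>0$, and so $\cB f\in L^p(\Omega\times\Omega)$. Define
\begin{equation}\label{beta}
I(r)=r^{-n}\iint_{\{x,y\in\Omega,\ |x-y|<r\}}|\cB f|^p,\qquad \beta(t)=\min\{I(r):\ \min(t,1)\le r\le2\}.
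\end{equation}
Then $\beta$ is nondecreasing and constant on $[1,\infty)$. As $\rho$ is nonincreasing, there is a measure $\nu\ge0$ with $\rho(z)=\int_{(0,2]}\mathbf 1_{\{|z|<r\}}d\nu(r)$ for a.e.\ $|z|<2$. Thus
\begin{equation}\label{cake}
\int_{|z|<2}\beta(|z|)\rho\,dz\le C\int r^nI(r)\,d\nu(r)=C\|\cB f\|_\rho^p .
\end{equation}

Let $F=\cA(Q_0,f)$ and $\Lambda=20\sigma\sqrt n$. We choose cubes $P_{j,x}\supset S_{j,x}\cap\Omega$ so that the scheme $\pi_{j,x}=F-\cA(P_{j,x},f)$ satisfies
\begin{equation}\label{Eb}
E_j^p\le C\beta(\Lambda r_j).
\end{equation}
Fix $j$, and let $r$ attain the minimum in $\beta(\Lambda r_j)$.

If $r\ge1$, take $P_{j,x}=Q_0$. Then $E_j^p\le C\int_\Omega|F|^p\le CI(r)$ by \eqref{U}. This case includes $j=0$, so $\pi_0=0$.

If $r<1$, then $r':=r/\Lambda\ge r_j$. Let $Y$ be a maximal $r'$-separated subset of $\Omega$. Each $S_{j,x}$ lies in some $Q(y,10r')$, $y\in Y$, which we take as $P_{j,x}$. The cubes $Q(y,10\sigma r')$ have diameter $r$ and bounded overlap. By \eqref{U},
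\[
E_j^p\le C\sum_{y\in Y}\int_{Q(y,10r')\cap\Omega}|\cA(Q(y,10r'),f)|^p\le CI(r).
\]

This proves \eqref{Eb}. By \eqref{HA}, Lemma~\ref{L31}(a) applies, and in the polynomial case so does Lemma~\ref{L31}(b). Now use Lemma~\ref{L32} with $t_0=1$ and $\tau=2$, followed by \eqref{cake}.
\end{proof}

\section{Rigidity from bonds of a single length}

A kernel that is not monotone may concentrate near spheres, so we need estimates that use only one bond length. From now on $(\cB,\cV)$ is either $(\cB_\lin,\cV_\lin)$ or $(\cB_\iso,\cV_\iso)$. To \emph{normalize} $a\in\cV$ means to replace $u$ by $u-a$ in the first case and by $a^{-1}\circ u$ in the second. This leaves $\cB u$ unchanged and turns $a$ into $0$ or the identity.

We use two classical theorems. The first is due to Beckman and Quarles \cite{BQ}: for $n\ge2$, every map $\R^n\to\R^n$ that preserves distance $1$ is an isometry. Finite versions of it are due to Tyszka \cite{Ty}; we need one with a linear error bound. The second is the Whitney--Brudnyi inequality \cite{Br} in its averaged form \cite{DP}. For any cube $Q\subset\R^n$ and $g\in L^p(Q)$, with $\Delta_hg=g(\cdot+h)-g$, it reads
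\begin{equation}\label{whit}
\inf_{\deg P<k}\int_Q|g-P|^p\le\frac C{|Q|}\iint_{\{x,\,x+kh\in Q\}}|\Delta_h^kg(x)|^p\,dxdh .
\end{equation}

\begin{lemma}\label{L41}
There is a finite set $G\subset\R^n$ containing $0$ and $\pm e_1$ such that every $u\colon G\to\R^n$ satisfies
\[
|u(e_1)+u(-e_1)-2u(0)|\le C\epsilon,\qquad \epsilon:=\max\{|\cB u(x,y)|:\ x,y\in G,\ |x-y|=1\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The linear case.} Let $s_0,\dots,s_n$ be the vertices of a regular simplex with unit edges, with $s_1=-s_0=e_1/2$. The set $G_0=\{s_i+s_k:0\le i,k\le n\}$ contains $0$ and $\pm e_1$.

Suppose $\cB_\lin u=0$ on all unit pairs in $G_0$. On each simplex $s_i+\{s_0,\dots,s_n\}$ the affine interpolant of $u$ has a skew-symmetric matrix $W_i$, by polarization. With $d_k=s_k-s_0$,
\[
(W_i-W_0)d_k=u(s_i+s_k)-u(s_i+s_0)-u(s_0+s_k)+u(2s_0).
\]
Thus $(W_i-W_0)d_k\cdot d_l$ is symmetric in $(i,k)$ and antisymmetric in $(k,l)$, and so it vanishes. Hence all the $W_i$ coincide. Any two of the simplices meet, so $u$ agrees on $G_0$ with an element of $\cV_\lin$. By finite dimensionality, every $u$ satisfies
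\begin{equation}\label{inf}
\dist_{\ell^2(G_0)}(u,\cV_\lin)\le C\max\{|\cB_\lin u(x,y)|:\ x,y\in G_0,\ |x-y|=1\}.
\end{equation}
This proves the lemma for $\cB_\lin$, with any finite $G\supset G_0$.

\textbf{Step 2. Compactness.} Let $\cB=\cB_\iso$ and fix $\eta>0$. We claim that there are a finite $G\supset G_0$ and $\epsilon_0>0$ such that $\epsilon\le\epsilon_0$ implies $\dist_{\ell^2(G_0)}(u,\cV_\iso)<\eta$.

For each $x\in\R^n$ fix a path from $0$ to $x$ with $N(x)$ unit steps. The set $Z$ of maps $u\colon\R^n\to\R^n$ with $|u(x)|\le2N(x)$ for all $x$ is compact in the product topology. For finite $G'\supset G_0$ and $\epsilon'\in(0,1]$, let $Z(G',\epsilon')$ consist of those $u\in Z$ for which $|\cB u|\le\epsilon'$ on the unit pairs of $G'$ and $\dist_{\ell^2(G_0)}(u,\cV_\iso)\ge\eta$. These closed sets form a directed family, whose intersection is empty by the Beckman--Quarles theorem. So some $Z(G',\epsilon_0)$ is empty.

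Let $G$ consist of the vertices of the chosen paths to the points of $G'$. If $u\colon G\to\R^n$ has $\epsilon\le\epsilon_0$, then $u-u(0)$, restricted to $G'$ and extended by zero, belongs to $Z$. The claim follows.

\textbf{Step 3. Linearization.} If $\epsilon>\epsilon_0$, the quantity to be estimated is at most $2(1+\epsilon)\le C\epsilon$. Otherwise normalize an isometry nearest to $u$ in $\ell^2(G_0)$, and put $v=u-\mathrm{id}$. In $\ell^2(G_0)$ we have $\|v\|<\eta$, and $v\perp\cV_\lin$ by minimality. On unit pairs of $G_0$, $|\cB_\lin v|\le|\cB_\iso u|+C\|v\|^2$. So \eqref{inf} gives $\|v\|\le C_2(\epsilon+\|v\|^2)$, with $C_2$ independent of $\eta\le1/4$. Choosing $\eta\le1/(2C_2)$, we get $\|v\|\le2C_2\epsilon$.
\end{proof}

\begin{lemma}\label{L42}
There is $L=L(n)\ge2$ such that every $u\in L^p(B(0,L),\R^n)$ satisfies
\[
\inf_{a\in\cV}\int_{B(0,1)}|u-a|^p\le C\Sigma_0,\qquad \Sigma_0:=\fint_{\Sp}\int_{\{x,\,x+e\in B(0,L)\}}|\cB u(x,x+e)|^p\,dxde .
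\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L41} to $g\mapsto R^Tu(x+Rg)$, and integrate in $x$ and in $R\in O(n)$. For any fixed $L'$, and $L$ large enough, this gives
\begin{equation}\label{sec}
\fint_{\Sp}\int_{B(0,L')}|\Delta_e^2u|^p\,dxde\le C\Sigma_0 .
\end{equation}
Every $h$ with $|h|\le2n$ equals $n(e+e')$ for some unit vectors $e,e'$. Then $\Delta_h=D\Delta_e+D'\Delta_{e'}$, where $D$ and $D'$ are sums of $n$ translations of length at most $2n$. Each term in the expansion of $\Delta_h^3$ contains $\Delta_e^2$ or $\Delta_{e'}^2$. Let $Q=Q(0,3)$, and take $L'=L'(n)$ large. Averaging over simultaneous rotations of $e$ and $e'$, we obtain from \eqref{sec}
\[
\fint_{|h|=d}\int_Q|\Delta_h^3u|^p\le C\Sigma_0\qquad\text{for all }0<d\le2n .
\]
By \eqref{whit} there is a polynomial $P$ of degree at most $2$ with $\int_Q|u-P|^p\le C\Sigma_0$. Since $\Delta_e^2P=\partial_e^2P$, inequality \eqref{sec} gives $|\nabla^2P|^p\le C\Sigma_0$. We may therefore assume $P(x)=Mx+b$.

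Now $|\cB u-\cB P|(x,y)\le|u-P|(x)+|u-P|(y)$. In the linear case this gives $\fint|Me\cdot e|^pde\le C\Sigma_0$, and so $|M+M^T|^p\le C\Sigma_0$. In the nonlinear case it gives $\fint\big||Me|-1\big|^pde\le C\Sigma_0$. With $d=\dist(M,O(n))$ we then have
\[
c\,d(1+d)\le|M^TM-I|\le C\big\||Me|^2-1\big\|_{L^p(\Sp)}\le C(1+d)\Sigma_0^{1/p}.
\]
In both cases $P$ is within $C\Sigma_0^{1/p}$ of an element of $\cV$ on $Q$.
\end{proof}

For $u\in L^p(\Omega,\R^n)$, the \emph{best scheme} is the one in which $\pi_{j,x}$ is a best $L^p(S_{j,x}\cap\Omega)$ approximation of $u$ in $\cV$. In particular $\pi_0$ is a best approximation on $\Omega$. Put
\[
\Sigma(r)=\fint_{\Sp}\int_{\Omega\cap(\Omega-re)}|\cB u(x,x+re)|^p\,dxde,\qquad\text{so that}\qquad \int\Sigma(|z|)\rho\,dz=\|\cB u\|_\rho^p .
\]

\begin{lemma}\label{L43}
Let $\Omega$ be a John domain. There are $r_*\in(0,1)$, $\Lambda\ge1$ and $C$, depending only on $n,p,\Omega$, such that the best scheme satisfies
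\[
E_j^p\le C\Sigma(r)\qquad\text{whenever }\Lambda r_j\le r\le r_* .
\]
\end{lemma}

\begin{proof}
Write $d(x)=\dist(x,\partial\Omega)$. Put $r_*=d(x_*)/(L+1)$ and $N=\lceil L/c_J\rceil$. Fix $r\le r_*$ and $x\in\Omega$.

Let $x_0=x$, and let $x_{k+1}$ be the first point after $x_k$ on the John curve with $|x_{k+1}-x_k|=r$. Stop when $k=N$ or when no such point exists, and call the last index $l$. We have $d(x_k)\ge c_Jkr$. If $l<N$, then $|x_l-x_*|<r$. In either case $d(x_l)\ge Lr$.

Let $\epsilon_k=c_J2^{k-N}$ and $H_k=B(x_k,\epsilon_kr)\cap\Omega$. For $k\ge1$, $H_k$ is a full ball. Let $\Sigma_x$ be the part of $\Sigma(r)$ in which the first point lies in $B(x,(N+L)r)$. Lemma~\ref{L42}, rescaled, gives $a\in\cV$ with $\int_{H_l}|u-a|^p\le C\Sigma_x$. We normalize $a$.

For $k<l$ consider the cap
\[
\Gamma_k=\{e\in\Sp:\ |e-(x_{k+1}-x_k)/r|<\epsilon_k\}.
\]
If $y\in H_k$ and $e\in\Gamma_k$, then $y+re\in H_{k+1}$. Put $w=(u-a)(y)$. Let $\chi(e)=|w\cdot e|$ in the linear case and $\chi(e)=\big||re-w|-r\big|$ in the nonlinear case. Then
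\[
\chi(e)\le|\cB u(y,y+re)|+|u-a|(y+re).
\]
A cap lies in no hyperplane, so the $L^p(\Gamma_k)$ norm is a norm on affine functions of $e$. In the linear case this gives $|w|\le C\|\chi\|_{L^p(\Gamma_k)}$. The same bound holds in the nonlinear case, because
\[
c\,(|w|^2+r|w|)\le\big\||w|^2-2r\,w\cdot e\big\|_{L^p(\Gamma_k)}\le(2r+|w|)\|\chi\|_{L^p(\Gamma_k)} .
\]
Integrating over $y\in H_k$, we find $\int_{H_k}|u-a|^p\le C\Sigma_x+C\int_{H_{k+1}}|u-a|^p$. After at most $N$ steps,
\[
\inf_{a\in\cV}\int_{B(x,\epsilon_0r)\cap\Omega}|u-a|^p\le C\Sigma_x .
\]

Take $\Lambda=10\sqrt n/\epsilon_0$, and let $Y$ be a maximal $(r/\Lambda)$-separated subset of $\Omega$. If $\Lambda r_j\le r$, each $S_{j,x}$ lies in some ball $B(y,\epsilon_0r)$ with $y\in Y$. By bounded overlap, $E_j^p\le C\sum_{y\in Y}\Sigma_y\le C\Sigma(r)$.
\end{proof}

\section{Applications to the Korn and rigidity estimates}

We first verify \eqref{U}. On balls and cubes the next lemma is known \cite{Sc,HM}. The idea of locating a point by its distances to a fixed frame is taken from Kohn \cite{Ko} and Scott \cite{Sc}.

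\begin{lemma}\label{L51}
If $H\subset Q(x,r)$ is measurable and $|H|\ge\theta'r^n$, then
\[
\inf_{a\in\cV}\int_H|u-a|^p\le\frac{C(n,p,\theta')}{|H|}\int_H\int_H|\cB u|^p .
\]
\end{lemma}

\begin{proof}
Scale to $r=1$, and let $\epsilon^p=\fint_H\fint_H|\cB u|^p$. At least half of the tuples in $H^{n+1}$ span a simplex of volume at least $c(n,\theta')$. By Chebyshev's inequality, one such tuple $x_0,\dots,x_n$ satisfies
\[
|\cB u(x_i,x_k)|\le C\epsilon,\qquad \int_H|\cB u(x_i,y)|^pdy\le C\epsilon^p\qquad\text{for all }i\ne k .
\]
Let $Mx+b$ interpolate $u$ at these points. In the linear case, polarization gives $|M+M^T|\le C\epsilon$. In the nonlinear case it gives $|M^TM-I|\le C\epsilon(1+\epsilon)$, and hence $\dist(M,O(n))\le C\epsilon$. So some $a\in\cV$ satisfies $|u-a|(x_i)\le C\epsilon$ for all $i$. We normalize $a$.

For $y\in H$ put $w=(u-a)(y)$ and $\eta=\epsilon+\max_i|\cB u(x_i,y)|$. It suffices to show $|w|\le C\eta$. In the linear case, $|w\cdot(y-x_i)|\le C\eta$. In the nonlinear case, $\big||y+w-x_i|-|y-x_i|\big|\le C\eta$. This gives the claim at once if $\eta\ge1$, and otherwise it gives $\big||w|^2+2w\cdot(y-x_i)\big|\le C\eta$. In both cases we subtract the relation for $i=0$ and obtain $|w\cdot(x_i-x_0)|\le C\eta$ for all $i$. Hence $|w|\le C\eta$.
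\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T2}]
Let $\cA(Q,u)=u-a_Q$, where $a_Q$ is a best $L^p(Q\cap\Omega)$ approximation of $u$ in $\cV$. Lemma~\ref{L51} gives \eqref{U} with $\sigma=1$. The proof of \eqref{Eb} produces a scheme $a_{P_{j,x}}\in\cV$ for $F=u$ that satisfies \eqref{Eb}. The best scheme has no larger errors, so it also satisfies \eqref{Eb}; this step does not involve $\rho$. Now apply Lemma~\ref{L31}(c), Lemma~\ref{L32} with $q=p$, and \eqref{cake}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T3}]
We use the best scheme. In both settings there are $\tau\le1$, $\Lambda\ge1$ and a nondecreasing function $\beta_*$ such that
\[
E_j^p\le C\beta_*(\Lambda r_j)\quad\text{if }\Lambda r_j\le\tau,\qquad \int_{|z|<\tau}\beta_*(|z|)\rho\,dz\le C\|\cB u\|_\rho^p .
\]
For nonincreasing $\rho$, take $\tau=1$ and the function \eqref{beta}. On a John domain, take $\tau=r_*$ and $\beta_*(t)=\inf_{t\le r\le r_*}\Sigma(r)$, and use Lemma~\ref{L43}.

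Choose $t_0<\tau$ with $T_\tau(t_0)>0$. Then $T\le CT_\tau$ on $(0,t_0]$, so \eqref{M} gives the hypothesis on $\Phi$ in Lemma~\ref{L32} with some $K<\infty$. Put $\beta(t)=\beta_*(\min(t,t_0))$, and fix $i$ with $\Lambda r_i\le t_0$.

If two cubes $Q(x,r_i)$ and $Q(x',r_i)$ with $x,x'\in X_i$ meet, then \eqref{remez} gives $\sup_\Omega|\pi_{i,x}-\pi_{i,x'}|\le CE_i$. Since $\Omega$ is connected, any two of these finitely many cubes are joined by a chain of intersecting ones. Hence
\begin{equation}\label{top}
\|u-\pi_0\|_{L^p(\Omega)}^p\le CE_i^p\le C\beta(t_0).
\end{equation}
As $E_j\le C\|u-\pi_0\|_{L^p(\Omega)}$, it follows that $E_j^p\le C\beta(\Lambda r_j)$ for all $j$.

Lemmas~\ref{L31}(c) and~\ref{L32} now bound the contribution of $|x-y|<\tau$ to $[u-\pi_0]_\rho^p$ by $C\|\cB u\|_\rho^p$. By \eqref{top}, the remaining pairs contribute at most $C\beta(t_0)T(\tau)$. Finally, $\beta(t_0)T_\tau(t_0)\le C\|\cB u\|_\rho^p$.
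\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Use the best scheme for $\cV_\lin$. Fix $j$, and let
\[
v=\sum_{x\in X_j}\phi_{j,x}\pi_{j,x},\qquad k_x=\sup_{Q(x,3r_j)}|\nabla v-\nabla\pi_{j,x}| .
\]
On $Q(x,3r_j)$ we have $v-\pi_{j,x}=\sum_{x'}\phi_{j,x'}(\pi_{j,x'}-\pi_{j,x})$. Each $x'$ that contributes satisfies $Q(x,r_j)\subset S_{j,x'}$. So \eqref{remez} gives $\sum_xr_j^nk_x^p\le C(E_j/r_j)^p$. In particular $\|\varepsilon(v)\|_{L^p(\Omega)}\le CE_j/r_j$. Also $\|u-v\|_{L^p(\Omega)}\le E_j$.

On John domains, for $1<p<\infty$, Korn's inequality \cite{ADM} and Poincar\'e's inequality give
\[
\inf_{a\in\cV_\lin}\|v-a\|_{W^{1,p}(\Omega)}\le C\|\varepsilon(v)\|_{L^p(\Omega)}.
\]
For a minimizer $a$ we have $\|u-\pi_0\|_p\le\|u-a\|_p\le CE_j/r_j$, and hence $\|a-\pi_0\|_p\le CE_j/r_j$. Therefore
\begin{equation}\label{W1}
\|v-\pi_0\|_{W^{1,p}(\Omega)}\le CE_j/r_j .
\end{equation}

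(i) Uniform domains are $W^{1,p}$ extension domains \cite{Jo}. So \eqref{W1} gives $\omega(u-\pi_0,t)\le C(1+t/r_j)E_j$ for all $t>0$. Given $r\le r_*$, choose $j$ with $r/2<\Lambda r_j\le r$. Lemma~\ref{L43} yields
\[
\omega(u-\pi_0,r)^p+r^p\,\omega(u-\pi_0,1)^p\le C\Sigma(r).
\]
Set $r=|z|$ and integrate against $\rho$ over $|z|<r_*$. The first term bounds the contribution of $|x-y|<r_*$ to $[u-\pi_0]_\rho^p$. The second gives $m(r_*)\,\omega(u-\pi_0,1)^p\le C\|\cB u\|_\rho^p$. This bounds the remaining contribution, since $\int_{r_*<|z|<1}\rho\le r_*^{-p}m(1)$. For nonincreasing $\rho$, scaling gives $m(1)\le r_*^{-n-p}m(r_*)$.

(ii) Averaging $|\nabla\pi_{j,x}-\nabla\pi_0|\le k_x+|\nabla(v-\pi_0)|$ over $Q(x,r_j)\cap\Omega$ and using \eqref{W1}, we get
\[
\sum_xr_j^n|\nabla\pi_{j,x}-\nabla\pi_0|^p\le C(E_j/r_j)^p .
\]
Hence $\|\nabla(v-\pi_0)\|_{L^p(U_j)}\le CE_j/r_j$. Segments of length at most $r_j$ that start in $\Omega$ lie in $U_j$, so $\omega(u-\pi_0,r_j)\le CE_j$. By \eqref{Eb}, with $\beta$ and $\Lambda$ as there, $\omega(u-\pi_0,t)^p\le C\beta(2\Lambda t)$ for $t\le1$. A change of variables and the doubling condition give
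\[
\int_{|z|<1}\beta(2\Lambda|z|)\rho\,dz\le C\int_{|z|<1}\beta(|z|)\rho\,dz+C\beta(1)\rho(2)\le C\int_{|z|<2}\beta(|z|)\rho\,dz .
\]
We conclude by \eqref{cake}.
\end{proof}

\section{Necessity and optimality}

\begin{lemma}\label{L61}
Let $|\Omega|>0$, and let $\rho$ be a kernel that violates \eqref{M}. Then the FGRE fails. If $p=1$, the FKI fails as well.
\end{lemma}

\begin{proof}
\textbf{Step 1. Blow-up.} Choose $t_k\to0$ with $\epsilon_k:=t_k^pT(t_k)/m(t_k)\to0$, and put $w_k=t_k\epsilon_k^{-1/(2p)}$. Then
\[
t_k/w_k\to0,\qquad w_k^pT(t_k)=\epsilon_k^{1/2}m(t_k).
\]
Since $T(t_k)$ stays away from zero, $w_k\to0$. Assume that $0$ is a density point of $\Omega$. For $v\in C_c^\infty(B(0,1),\R^n)$ let $v_k=w_kv(\cdot/w_k)$.

For the FGRE take $u_k=\mathrm{id}+v_k$ and $D=\dist(I+\nabla v,O(n))$. For the FKI take $u_k=v_k$ and $D=|\varepsilon(v)|$. Pairs with $|x-y|>t_k$ contribute at most
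\[
Cw_k^{n+p}T(t_k)=o\big(w_k^nm(t_k)\big)
\]
to $\|\cB u_k\|_\rho^p$. For $|z|\le t_k$ and large $k$, the difference $v_k(x+z)-v_k(x)$ vanishes unless $|x|<2w_k$, and it equals $\nabla v(x/w_k)z+O(|z|t_k/w_k)$. Therefore
\[
\|\cB u_k\|_\rho^p\le w_k^nm(t_k)\big(\|D\|_p^p+o(1)\big).
\]

For $a\in\cV$ write $\nabla(u_k-a)=\nabla v_k-M$, with $M$ a constant matrix. Uniformly in $|z|\le t_k$, the points $x\in B(0,w_k)$ with $x\notin\Omega$ or $x+z\notin\Omega$ have measure $o(w_k^n)$. The same expansion and the radial symmetry of $\rho$ give, uniformly in $a$,
\[
[u_k-a]_\rho^p\ge w_k^nm(t_k)\Big(c\int_{B(0,1)}|\nabla v-M|^p-o(1)(1+|M|)^p\Big).
\]
Because $\nabla v$ has mean zero, the integral is at least $c(\|\nabla v\|_p^p+|M|^p)$. So \eqref{model} would imply
\begin{equation}\label{loc}
\|\nabla v\|_p\le C\|D\|_p\qquad\text{for all }v\in C_c^\infty(B(0,1),\R^n).
\end{equation}

\textbf{Step 2. Inequality \eqref{loc} is false.} For $p=1$ and $D=|\varepsilon(v)|$ this is Ornstein's theorem \cite{Or}; see also \cite{CFM}. The nonlinear version implies the linear one, on replacing $v$ by $\lambda v$ and letting $\lambda\to0$. So it is also false for $p=1$.

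Let $p>1$ and $D=\dist(I+\nabla v,O(n))$. By mollification, \eqref{loc} extends to Lipschitz fields with compact support in $B(0,1)$. Take $0\le\zeta\in C_c^\infty(B(0,1))$ with $\zeta(0)>0$, and consider the thin fold
\[
v(x)=-2\max\big(-\lambda\zeta(x),\min(x_1,\lambda\zeta(x))\big)\,e_1 .
\]
The set $\{|x_1|<\lambda\zeta\}$ has measure at least $c\lambda$ for small $\lambda$. On it, $I+\nabla v=I-2e_1\otimes e_1\in O(n)$. Elsewhere $|\nabla v|\le C\lambda$ a.e. Thus \eqref{loc} would give $\lambda\le C\lambda^p$, which fails as $\lambda\to0$.
\end{proof}

This completes the proof of Theorem~\ref{T3}. It also proves the last assertion of Theorem~\ref{T1}, since the operators of the FGRE satisfy \eqref{U} and belong to the polynomial case.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T2}]
Translate $\Omega$ so that both sets $\Omega^\pm=\Omega\cap\{\pm x_1>0\}$ have positive measure, and let $u(x)=(|x_1|,x_2,\dots,x_n)$. Then $|\cB_\iso u(x,y)|\le|x-y|$, and $\cB_\iso u$ vanishes unless $x_1y_1<0$. Hence
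\[
\|\cB_\iso u\|_{\rho_s}^p\le C\int_{|z|<1}|z|^{p+1}\rho_s\,dz\le C .
\]
For each $a\in\cV_\iso$, the matrix $\nabla(u-a)$ is constant with norm at least $1$ on one of the sets $\Omega^\pm$. There is $t_1\in(0,1)$ such that $|\Omega^\pm\cap(\Omega^\pm-z)|\ge|\Omega^\pm|/2$ for $|z|<t_1$. So $[u-a]_{\rho_s}^p\ge c\,m(t_1)\ge c/(1-s)$.
\end{proof}

\begin{proof}[Proof of the optimality of the exponent in Theorem~\ref{T1}]
Recall that $K(\rho_s)\le C/(1-s)$. The preceding example shows that $\gamma\ge1$ is necessary, which settles $p\le2$.

Let $p>2$ and, up to a dilation, $\Omega=(0,1)^n$. Let $\cA(Q,f)$ be $f$ minus a best affine approximation on $Q\cap\Omega$, and let $\cB f(x,y)=f(x)+f(y)-2f(\frac{x+y}2)$. Then \eqref{U} follows from \eqref{whit} for second differences. For a large integer $k$ take
\[
s=1-\frac1k,\qquad f(x)=\sum_{j=1}^k2^{-j}\cos(2^{j+1}\pi x_1).
\]
Then $|\cB f(x,x+z)|\le C\min(|z|,2^k|z|^2)$, so $\|\cB f\|_{\rho_s}^p\le Ck$.

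Let $\ell$ be affine, and let $|z|\le2^{-k}$ with $|z_1|\ge|z|/2$. Taylor's formula, the bound $|\nabla^2f|\le C2^k$, and orthogonality on $H=(\frac14,\frac34)^n$ give
\[
\|\Delta_z(f-\ell)\|_{L^p(H)}\ge\|z\cdot\nabla(f-\ell)\|_{L^2(H)}-C|z|\ge c\sqrt k\,|z| .
\]
Hence $[f-\ell]_{\rho_s}^p\ge ck^{p/2}m(2^{-k})\ge ck^{1+p/2}$. This forces $\gamma\ge p/2$.
\end{proof}

\begin{remark}\label{R6}\rm
(a) Cubes that meet the boundary cannot be omitted from \eqref{U}. Let $\Omega$ be a cube, $d=\dist(\cdot,\partial\Omega)$ and $\rho=|z|^{-n}$. Multiply $\cB_\lin u$ by the indicator of $\{|x-y|\le\sqrt n\min(d(x),d(y))\}$. Then \eqref{U} remains true for cubes with $4Q\subset\Omega$. But for a bump of height $1$ and radius $t$, centered at distance $2t$ from $\partial\Omega$, the right side of \eqref{model} is $O(t^n)$ and the left side is at least $ct^n\log(1/t)$.

(b) Regularity cannot simply be omitted from Theorem~\ref{T2}. Let $\Omega$ be the union of a ball and of small balls $B(x_k,t_k)$, each at distance $d_k$ from the rest of $\Omega$, with $t_k/d_k\to0$. Let $u$ be a fixed nontrivial rotation about $x_k$ on the $k$-th ball and the identity elsewhere. For $\rho_s$, the right side of the FGRE is $O(t_k^{n+p}d_k^{-sp})$ and the left side is at least $ct_k^{n+p-sp}$. An infinitesimal rotation does the same for the FKI.
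\end{remark}

\end{document}
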